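\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\num}{\par\medskip\refstepcounter{subsubsection}%
\noindent\textbf{\thesubsubsection.}\ }

\title{Torsors under an elliptic curve and Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the minimal regular model of a torsor under an elliptic curve,
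over a complete discrete valuation ring with algebraically closed residue
field, and let $J$ be the identity component of the N\'eron model of the
Jacobian. Tong proved that the natural map $q$ from the Picard functor of $X$
to $J$ induces isogenies between Greenberg realizations at finite levels, the
levels being matched by a Herbrand function. We give a short proof of this
theorem. It rests on one identity: for a family $L$ of invertible sheaves of
degree zero on every component, the locus where $q(L)$ vanishes is defined by
the Fitting ideal of $\HH^1(L)$.
\end{abstract}

\section*{Introduction}

Let $K$ be a complete discretely valued field, $\OO_K$ its ring of integers
and $\pi$ a uniformizer. We assume that the residue field $k$ is
algebraically closed of characteristic $p>0$, and write $s$ for the closed
point of $S=\Spec\OO_K$. Fix a torsor $X_K$ under an elliptic curve over $K$.
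Two $S$-schemes are attached to it: its minimal proper regular model $X$, and
the identity component $J$ of the N\'eron model of $J_K=\Pic^\circ_{X_K/K}$.
They are related by Raynaud's epimorphism $q:\Pic^\circ_{X/S}\to J$. Write
$X_s=dD$, where $d$ is the gcd of the multiplicities of $X_s$. (This is also
the order of the torsor, a fact we shall not need.) Put $\II=\OO_X(-D)$, let
$X_m$ be the subscheme defined by $\II^m$, and let $\psi(n)$ be the least $m$
for which $\HH^1(X_m,\OO_{X_m})$ has length $n$. The main theorem of Tong's
paper (\cite{Tong}, 3.3.14) says that $q$ induces, for every $n\geq1$, an
isogeny of Greenberg realizations
$$
q_n:\Gr(\Pic^\circ_{X_{\psi(n)}/S})\longrightarrow\Gr_n(J),
$$
and that $\II|_{X_{\psi(n)}}$ generates $\ker(q_n)(k)$. That paper was later
incorporated in the work of Bertapelle and Tong \cite{BT}, where the theory of
the function $\psi$ is attributed to unpublished notes of Raynaud. We know of
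no other treatment. Our aim is to give a simpler proof (\ref{main}).

The proof in \cite{Tong} climbs the filtrations one step at a time. At each
step it dilates the rigidified Picard scheme $G$ and finds the multiplicity of
a torsion sheaf along the new special fibre, using a result of intersection
theory for Cohen--Macaulay modules. It is prepared by a study of $\psi$
through the dualizing sheaf and Oort's d\'evissage. Here we observe instead
that two divisors on $G$, the kernel of $G\to J$ and the theta divisor, are
flat over $S$ and have the same generic fibre, so that they are equal
(\ref{theta}). This treats all levels at once, and it applies to points with
values in any ring. No dilatation is needed, nor any smoothness argument to
pass from $k$-points to morphisms. What we need about $\psi$ comes from
dividing the sections of an invertible sheaf by their common power of $\II$
(\ref{sections}), without duality or d\'evissage.

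Several ingredients come from earlier work. The idea of studying the first
direct image of the Poincar\'e sheaf on $G$, its presentation by a square
matrix, and the reason why its support does not contain $G_s$ are taken from
\cite{Tong}, 3.3.5--3.3.6. The statement \ref{key}(i) is \cite{Tong}, 2.1.22;
our proof of it is different. Lemma \ref{mumford} is Mumford's, and the
determinantal description of a theta divisor over a field is classical. We
prove these facts where we use them. Apart from textbook material, we quote
only the theorems of Raynaud, Greenberg and Lipman that construct the objects
in the statement. They are recalled in \S\ref{recall}.

\section{Reminders on Picard functors and Greenberg realizations}\label{recall}

\subsection{Invertible sheaves on the model}

\num\label{zariski}%
The scheme $X$ is projective and flat over $S$, and $X_s$ is connected. Every
divisor $Z$ supported on $X_s$ satisfies $D\cdot Z=0$ and $Z^2\leq0$, and
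$Z^2=0$ only if $Z\in\ZZ D$ (\cite{Liu}, 8.3.16 and 9.1.23).

We put $\OO_{K,n}=\OO_K/\pi^n$ and $S_n=\Spec\OO_{K,n}$. As
$\II^d=\pi\OO_X$, we have $X_{nd}=X\times_SS_n$. For an $\OO_K$-algebra $B$,
we write $X_B$ and $X_{m,B}$ for the base changes of $X$ and $X_m$. The groups
$\Pic^\circ(X_B)$ and $\Pic^\circ(X_{m,B})$ consist of the classes of
invertible sheaves that have degree $0$ on each reduced irreducible component
of each geometric fibre over $\Spec B$. For example, $\II$ is an element of
finite order of $\Pic^\circ(X)$.

\num\label{cech}%
Embed $X$ in a projective space over $S$, and choose two linear forms with no
common zero on the curve $X_s$. By properness they have none on $X$, so $X$ is
the union of two affine open subsets. The corresponding \v Cech complex has
two terms. Hence, for quasi-coherent sheaves on $X_B$ or $X_{m,B}$,
\emph{$\HH^2$ vanishes, and $\HH^1$ is right exact and commutes with every
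base change $B\to B'$.}

The obstruction to lifting an invertible sheaf through a square-zero
thickening lies in such an $\HH^2$. Thus the restriction maps
\begin{equation}\label{lift}
\Pic^\circ(X_B)\to\Pic^\circ(X_{m,B})\quad(\pi\text{ nilpotent in }B),
\qquad\quad\Pic^\circ(X)\to\Pic^\circ(X_m)
\end{equation}
are surjective for $m\geq1$. For the second map, one lifts successively to
$X_{m+1},X_{m+2},\dots$ and applies Grothendieck's existence theorem.

\subsection{The Picard functor and the N\'eron model}

\begin{theorem}[Raynaud]\label{raynaud}
\textup{(i)} The identity of $J_K$ extends to an epimorphism of abelian fppf
sheaves $q:\Pic^\circ_{X/S}\to J$.

\textup{(ii)} There are a smooth $S$-group scheme $G$ with connected fibres,
and an invertible sheaf $\mathfrak L$ on $X\times_SG$ of degree $0$ on the
components of the geometric fibres over $G$, such that every
$L\in\Pic^\circ(X_B)$ is, Zariski locally on $\Spec B$, the pull-back of
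$\mathfrak L$ by an $S$-morphism to $G$.
\end{theorem}

For (i), see \cite{Raynaud}, 3.3.1, and \cite{LLR}, 3.7. In (ii), $G$ is the
identity component of the Picard functor rigidified along a suitable finite
flat subscheme $Y\subset X$, and $\mathfrak L$ is the universal sheaf
(\cite{Raynaud}, 2.2.3, 2.3.1, 2.3.2 and 2.4.1; it is a scheme by \cite{LLR},
3.2). Its points are the rigidified sheaves that have degree $0$ on all
components (\cite{BLR}, 9.2/13). Every $L$ can be rigidified locally on
$\Spec B$, because $Y$ is finite over $S$.

It follows from (i) and (ii) that the morphism
$\theta=q(\mathfrak L):G\to J$ is surjective.

\subsection{Greenberg realizations}

\num\label{defgr}%
Let $W=W(k)$ be the ring of Witt vectors; $\OO_K$ is a $W$-algebra. We denote
by $\Gr_n(J)$ and $\Gr(\Pic^\circ_{X_m/S})$ the fpqc sheaves on $k$-algebras
associated with
$$
A\mapsto J\bigl(\OO_{K,n}\otimes_WW(A)\bigr)
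\qquad\text{and}\qquad
A\mapsto\Pic^\circ\bigl(X_m\otimes_WW(A)\bigr).
$$

\begin{theorem}[Greenberg, Lipman]\label{greenberg}
Both sheaves are smooth connected algebraic groups over $k$. The first has
dimension $n$, and its group of $k$-points is $J(S_n)$. The second has
dimension equal to the length of $\HH^1(X_m,\OO_{X_m})$, and its group of
$k$-points is $\Pic^\circ(X_m)$.
\end{theorem}

These are instances of general results on smooth group schemes
\cite{Greenberg} and on proper curves over an Artin ring (\cite{Lipman}, 1.2,
8.6 and 9.1). The passage from $\Pic$ to $\Pic^\circ$ in Lipman's theorem is
written out in \cite{BT}, \S1.2.

\section{The Herbrand function}

For $L\in\Pic^\circ(X)$, we write $h^i(X_m,L)$ for the length of the
$\OO_K$-module $\HH^i(X_m,L|_{X_m})$, and $\II^jL$ for $\II^j\otimes L$.

\subsection{Definition of the function}

\num
The sheaf $L|_{X_m}$ has a filtration with quotients $\II^jL|_D$,
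$0\leq j<m$. These have degree $0$ on each component of the $k$-curve $D$, so
$\chi(L|_{X_m})=m\chi(\OO_D)$ by Riemann--Roch. In particular
$d\chi(\OO_D)=\chi(\OO_{X_s})=\chi(\OO_{X_K})=0$. Therefore
\begin{equation}\label{euler}
h^0(X_m,L)=h^1(X_m,L).
\end{equation}
Since $\HH^1$ is right exact, this number is a nondecreasing function of $m$.

\begin{lemma}[\cite{Mumford}, p.~332]\label{mumford}
Let $L\in\Pic^\circ(X)$. A nonzero section of $L|_D$ vanishes nowhere. In
particular $h^0(D,L)\leq1$.
\end{lemma}

\begin{proof}
We recall the standard argument. Let $\sigma\neq0$ be a section, and let $Z$
be maximal among the divisors with $0\leq Z\leq D$ and $\sigma|_Z=0$. Then
$Z\neq D$. If $C$ is a reduced irreducible component of $D-Z$, then
$\sigma|_{Z+C}$ is a nonzero section of
$\ker(L|_{Z+C}\to L|_Z)=L(-Z)|_C$, so $Z\cdot C\leq0$. Summing over these
components with their multiplicities gives $-Z^2=Z\cdot(D-Z)\leq0$. By
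\ref{zariski}, $Z=0$. So $\sigma$ is nonzero on each reduced component of $D$,
and it has no zero there because the degree is $0$. Evaluation at a closed
point therefore embeds $\HH^0(D,L|_D)$ in $k$.
\end{proof}

\num\label{defpsi}%
Put $\phi(m)=h^1(X_m,\OO_X)=h^0(X_m,\OO_X)$, with $\phi(0)=0$. This function
is nondecreasing. The lemma, applied to $\II^m$, gives
$\phi(m+1)\leq\phi(m)+1$. Also $\phi(nd)\geq n$, since $\OO_{K,n}$ injects
into $\HH^0(X_{nd},\OO_{X_{nd}})$ by faithful flatness. Hence
$\psi(n)=\min\{m:\phi(m)=n\}$ is defined for every $n\geq0$, and
$$
\psi(n)\leq nd,\qquad\qquad\phi(m)\geq n\iff m\geq\psi(n).
$$

\subsection{Sheaves with many sections}

\begin{prop}\label{sections}
Let $L\in\Pic^\circ(X)$ and $m,n\geq1$. Then $h^0(X_m,L)\geq n$ if and only if
$\II^jL$ is trivial on $X_{\psi(n)}$ for some $j$ with
$0\leq j\leq m-\psi(n)$.
\end{prop}

\begin{proof}
Suppose that $h^0(X_m,L)\geq n$. Let $j<m$ be the largest integer such that
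all global sections of $L/\II^mL$ lie in the subsheaf
$\II^jL/\II^mL=\II^jL|_{X_{m-j}}$. One of them has nonzero image in
$\II^jL|_D$. By \ref{mumford} and Nakayama's lemma, it trivializes
$\II^jL|_{X_{m-j}}$. Thus
$$
\phi(m-j)=h^0(X_{m-j},\II^jL)=h^0(X_m,L)\geq n,
$$
and $m-j\geq\psi(n)$, as required. Conversely, if $j$ is as in the statement,
then
$h^0(X_m,L)\geq h^0(X_{j+\psi(n)},L)\geq h^0(X_{\psi(n)},\II^jL)=n$.
\end{proof}

\begin{corollary}\label{key}
\textup{(i)} Let $L\in\Pic^\circ(X)$ and $n\geq1$. If $\HH^1(X,L)$ has length
at least $n$ (possibly infinite), then $L|_{X_{\psi(n)}}$ is a power of
$\II|_{X_{\psi(n)}}$.

\textup{(ii)} There is an $L_0\in\Pic^\circ(X)$ with $\HH^1(X,L_0)=0$.
\end{corollary}

\begin{proof}
(i) If a finitely generated $\OO_K$-module has length at least $n$, so does
its reduction modulo $\pi^n$. By \ref{cech} this gives
$h^1(X_{nd},L)\geq n$. Now apply (\ref{euler}) and \ref{sections}.

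(ii) Since $\phi(1)=1$, the group $\Pic^\circ(X_1)$ is infinite
(\ref{greenberg}), whereas $\II|_{X_1}$ has finite order. By (\ref{lift}) we
can choose $L_0$ whose restriction to $X_1$ is not a power of $\II|_{X_1}$.
Apply (i) with $n=\psi(1)=1$.
\end{proof}

\begin{remark}
The proposition also gives the known recursion for $\psi$, which we shall not
use. For $n\geq1$, let $d_n$ be the order of $\II|_{X_{\psi(n)}}$. The
constants $\HH^0(D,\OO_D)=k$ lift to $X_m$, so $\phi(m)=1+h^0(X_{m-1},\II)$
for $m\geq2$. By \ref{sections}, $\phi(m)\geq n+1$ if and only if $d_n$
divides one of the integers $1,\dots,m-\psi(n)$. Hence
$\psi(n+1)=\psi(n)+d_n$. As $d_n$ divides $d_{n+1}$, the piecewise linear
extension of $\psi$ is convex. It is therefore the inverse of the concave
envelope of $\phi$, which is how $\psi$ is introduced in \cite{Tong}, 2.1.18.
\end{remark}

\section{Comparison of the filtrations}

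\subsection{A result on Fitting ideals}

\num\label{fitting}%
If $M$ is the cokernel of a matrix $B^t\to B^r$, its Fitting ideal
$\Fitt(M)\subset B$ is generated by the $r\times r$ minors. It depends only on
$M$, commutes with base change, and its zero set is the support of $M$
(\cite{Eisenbud}, \S20.2). If $M'$ is a finitely presented quotient of $M$,
then $\Fitt(M)\subset\Fitt(M')$, since a presentation of $M'$ is obtained by
adding relations. For $B=\OO_K$ and $M$ of length $\ell$, we have
$\Fitt(M)=(\pi^\ell)$, with the convention $\pi^\infty=0$.

\begin{prop}\label{theta}
Let $B$ be an $\OO_K$-algebra and $L\in\Pic^\circ(X_B)$. The $B$-module
$\HH^1(X_B,L)$ is finitely presented, and its Fitting ideal defines the
inverse image of the zero section under $q(L):\Spec B\to J$.
\end{prop}

\begin{proof}
The statement is local on $\Spec B$ and stable under base change
(\ref{cech}, \ref{fitting}). By \ref{raynaud}(ii), we may assume that
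$\Spec B$ is an affine open subset of $G$, which we are free to shrink, and
that $L$ is the restriction of $\mathfrak L$. Then $B$ is smooth over $\OO_K$,
and $\HH^1(X_B,L)$ is finitely presented by properness. Let $\mathfrak f$ be
its Fitting ideal, and let $\mathfrak a$ be the ideal of $\theta^{-1}(0)$. It
suffices to show that these ideals agree after inverting $\pi$, and that
$B/\mathfrak a$ and $B/\mathfrak f$ have no $\pi$-torsion.

\smallskip
\emph{The generic fibre.} We may replace $B[1/\pi]$ by its faithfully flat
extension $B'=B\otimes_{\OO_K}\overline K$. Choose $o\in X(\overline K)$. By
Abel's theorem (\cite{KM}, 2.1.2), the map $x\mapsto\OO(x-o)$ is an
isomorphism from $X_{\overline K}$ to $J_{\overline K}$. So, locally on
$\Spec B'$, we have $L\simeq\OO(x-o)$ for some $x\in X(B')$, and
$\mathfrak aB'$ defines the subscheme where $x=o$. The sheaf $\OO(x)$ has
degree $1$ on fibres of genus $1$. Hence its $\HH^1$ is zero, and its $\HH^0$
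is freely generated by the canonical section $1$. The exact sequence
$$
0\to\OO(x-o)\to\OO(x)\to\OO(x)|_o\to0
$$
shows that $\HH^1(X_{B'},L)$ is the quotient of the invertible module
$o^*\OO(x)$ by the section $o^*1$. Thus $\mathfrak fB'$ defines the zero
scheme of $o^*1$, which is again the subscheme where $x=o$.

\smallskip
\emph{Absence of torsion.} After shrinking, both ideals are principal. For
$\mathfrak a$, this holds because the zero section of the smooth separated
curve $J/S$ is a Cartier divisor. For $\mathfrak f$, the two-term \v Cech
complex of $L$ can be replaced, compatibly with base change, by a complex
$u:F^0\to F^1$ of finite free modules (\cite{AV}, \S5). Their ranks are equal,
because $L$ has Euler characteristic $0$ on the fibres. So
$\mathfrak f=(\det u)$.

We may assume that $\pi$ is not a unit in $B$. As $G_s$ is smooth and
connected, $B/\pi B$ is then a domain, and its generic point $\xi$ is that of
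$G_s$. The ideal $\mathfrak a$ does not vanish at $\xi$, because $\theta$ maps
$G_s$ onto $J_s\neq0$. Nor does $\mathfrak f$. Indeed, the sheaf $L_0$ of
\ref{key}(ii) is the pull-back of $\mathfrak L$ by a section
$\varepsilon\in G(S)$. By \ref{cech}, the support of the coherent sheaf
$\mathrm R^1\mathrm{pr}_{G*}\mathfrak L$ does not contain $\varepsilon(s)$.
Being closed, it does not contain $\xi$.

So a generator $g$ of either ideal is nonzero in the domain $B/\pi B$. If
$\pi b=gc$ in $B$, it follows that $c=\pi c'$ for some $c'$, and then $b=gc'$
because $B$ is flat over $\OO_K$. Thus $B/gB$ has no $\pi$-torsion.
\end{proof}

\begin{corollary}\label{factor}
Let $n\geq1$ and let $B$ be an $\OO_{K,n}$-algebra. The homomorphism
$q:\Pic^\circ(X_B)\to J(B)$ factors uniquely through
$\Pic^\circ(X_{\psi(n),B})$.
\end{corollary}

\begin{proof}
The restriction map is surjective by (\ref{lift}). If $L$ lies in its kernel,
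then \ref{cech} gives a surjection
$$
\HH^1(X_B,L)\longrightarrow\HH^1(X_{\psi(n),B},\OO)
=\HH^1(X_{\psi(n)},\OO)\otimes_{\OO_K}B.
$$
By the definition of $\psi(n)$, the Fitting ideal of the target is
$\pi^nB=0$. So that of $\HH^1(X_B,L)$ is zero too, and $q(L)=0$ by
\ref{theta}.
\end{proof}

\subsection{The isogenies}

\num\label{defqn}%
Let $A$ be a $k$-algebra, and take $B=\OO_{K,n}\otimes_WW(A)$. Then
$X_B=X_{nd}\otimes_WW(A)$. Since $\psi(n)\leq nd$, we also have
$X_{\psi(n),B}=X_{\psi(n)}\otimes_WW(A)$. The factorization \ref{factor} is
functorial in $A$, by its uniqueness. Passing to the associated sheaves, we
find that the morphism $\Gr(\Pic^\circ_{X_{nd}/S})\to\Gr_n(J)$ induced by $q$
factors as
$$
\Gr(\Pic^\circ_{X_{nd}/S})\longrightarrow\Gr(\Pic^\circ_{X_{\psi(n)}/S})
\xrightarrow{\ q_n\ }\Gr_n(J).
$$
The first arrow is an epimorphism by (\ref{lift}). Hence $q_n$ is unique, and
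the $q_n$ commute with the transition maps as $n$ varies. By \ref{greenberg},
they are morphisms of $k$-group schemes.

\begin{theorem}[\cite{Tong}, 3.3.14]\label{main}
For every $n\geq1$, the morphism $q$ induces an isogeny of $k$-group schemes
$q_n:\Gr(\Pic^\circ_{X_{\psi(n)}/S})\to\Gr_n(J)$, and
$$
\ker(q_n)(k)=\{\II^i|_{X_{\psi(n)}}:i\in\ZZ\}\subset\Pic^\circ(X_{\psi(n)}).
$$
\end{theorem}

\begin{proof}
The morphism $q_n$ was constructed in \ref{defqn}. By (\ref{lift}), every
$k$-point of its source has the form $L|_{X_{\psi(n)}}$ with
$L\in\Pic^\circ(X)$, and $q_n$ sends it to the image of $q(L)$ in $J(S_n)$.
Suppose that this image is zero. By \ref{theta} with $B=\OO_K$, the Fitting
ideal of $\HH^1(X,L)$ is contained in $(\pi^n)$, so this module has length at
least $n$. By \ref{key}(i), $L|_{X_{\psi(n)}}$ is a power of
$\II|_{X_{\psi(n)}}$. Conversely $q(\II)=0$, since $\II$ is trivial on $X_K$
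and $J$ is separated. This determines $\ker(q_n)(k)$.

In particular $\ker(q_n)$ has finitely many $k$-points, so it is a finite
group scheme. The source and target of $q_n$ are smooth and connected of
dimension $n$ (\ref{greenberg}). Hence $q_n$ is an isogeny.
\end{proof}

\begin{remark}
Corollary \ref{factor} holds for all $\OO_{K,n}$-algebras. So the
factorization exists before one takes Greenberg realizations, as a morphism of
fppf sheaves $\Pic^\circ_{X_{\psi(n)}/S_n}\to J\times_SS_n$ on $S_n$.

The formulation in the introduction of \cite{BT} also follows: $q$ maps the
kernel of $\Pic^\circ(X)\to\Pic^\circ(X_{\psi(n)})$ \emph{onto} the kernel of
$J(S)\to J(S_n)$. Indeed, let $a\in J(S)$. The $k$-points of the fibres
$q_r^{-1}(a|_{S_r})$, $r\geq1$, form an inverse system of nonempty finite
sets. An element of its limit gives, by the existence theorem, an
$L\in\Pic^\circ(X)$ with $q(L)=a$. If $a|_{S_n}=0$, the theorem shows that
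some $\II^jL$ is trivial on $X_{\psi(n)}$, and we still have $q(\II^jL)=a$.
\end{remark}

\end{document}
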